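\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\vr}{\mathrm{VR}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\overline{B}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
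\title{The Vietoris-Rips Isomorphism Theorem: Optimal Ambient Spaces, Closed Scales, and the Filling Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lim, M\'emoli and Okutan showed that the open neighborhoods of a metric space inside an injective metric space reproduce its open Vietoris-Rips filtration up to homotopy. We determine exactly which ambient spaces have this property. It holds for all subspaces as soon as it holds for those with at most four points. For a complete ambient space, this just means that such subspaces have circumradius equal to half their diameter.

We then extend the theorem to closed neighborhoods of compact spaces, at every scale. These are weakly equivalent to a Vietoris-Rips hyperspace, and shape equivalent to the closed Vietoris-Rips thickening by probability measures. For real-analytic Riemannian manifolds and semialgebraic spaces, the second comparison is a weak homotopy equivalence too. This fails for a smooth torus, and a genuine homotopy equivalence need not exist for semialgebraic spaces.

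As an application, the infimum defining Gromov's filling radius is attained for every closed real-analytic Riemannian manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

The open Vietoris-Rips complex $\vr_s(X)$ of a metric space $X$ has one simplex for each nonempty finite subset of diameter less than $s$. Its homotopy type is hard to determine beyond the small scales covered by Hausmann's theorem \cite{H}. One way to study it is to replace it by the open $r$-neighborhood $B_r(X,E)$ of $X$ in a larger space $E$. For $E=L^\infty(X)$, these neighborhoods go back to the work of Gromov \cite{Gr} and Katz \cite{K} on the filling radius.

The Isomorphism Theorem of Lim, M\'emoli and Okutan \cite{LMO} justifies this replacement. If $E$ is \emph{injective}, then
\begin{equation}\label{eq:lmo}
B_r(X,E)\simeq \vr_{2r}(X)\qquad\text{for all }r>0,
\end{equation}
naturally, up to homotopy, in $r$ and in the pair $(X,E)$. Both the hypothesis and the conclusion leave a question open.

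\begin{question}\label{q:1}
For which metric spaces $E$ does \eqref{eq:lmo} hold for every $X\subseteq E$?
\end{question}

\begin{question}\label{q:2}
Is there an isomorphism theorem for the closed neighborhoods $\cB_r(X,E):=\{e\in E: d(e,X)\le r\}$?
\end{question}

Concerning Question \ref{q:1}, it is remarked in \cite{LMO} that equality of the \v{C}ech and Vietoris-Rips complexes looks like hyperconvexity, but no converse is proved. Question \ref{q:2} matters at critical scales, where $B_r(X,E)$ sees only what has happened before $r$. The obvious candidate, the simplicial complex of sets of diameter at most $2r$, does not work. For $X=[0,1]\times\{\pm1\}$ in the injective plane $(\R^2,\ell^1)$ and $r=1$, it has uncountable first homology (cf.\ \cite{CSO}), while the closed neighborhood is star-shaped.

\paragraph{Contributions.}
Call a metric space $E$ \emph{$4$-centered} if
$$\inf_{e\in E}\max_{x\in S}d(e,x)=\tfrac12\diam S\qquad\text{whenever }S\subseteq E\text{ and }1\le|S|\le4.$$
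Our first theorem answers Question \ref{q:1}.

\begin{theorem}[Four-Point Criterion]\label{thm:four}
For any metric space $E$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every nonempty $X\subseteq E$ there are homotopy equivalences $B_r(X,E)\to\vr_{2r}(X)$, $r>0$, which commute up to homotopy with the inclusions between scales.
\item[(b)] $B_r(X,E)\simeq\vr_{2r}(X)$ for all $r>0$ and all $X\subseteq E$ with $1\le|X|\le4$.
\item[(c)] $E$ is $4$-centered and its open balls are contractible.
\end{enumerate}
The equivalences in (a) are natural, up to homotopy, for $1$-Lipschitz maps of pairs. If $E$ is complete, the condition on balls in (c) may be dropped.
\end{theorem}

Four cannot be replaced by three. The theorem covers $c_0$, all the real Banach spaces $C(K)$, and the Urysohn space (Example \ref{ex:spaces}).

For Question \ref{q:2}, let $X$ be compact. We use the following versions of the closed Vietoris-Rips complex at scale $s$, all of which retain the topology of $X$.
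\begin{itemize}
\item $\cK_s(X)$ is the set of nonempty closed subsets of diameter at most $s$, with the topology generated by the sets $\{S:S\subseteq U\}$ for $U\subseteq X$ open. For finite $X$ this is McCord's model \cite{Mc} of the simplicial complex.
\item $\cP_s(X)$ is the set of Borel probability measures whose support has diameter at most $s$. It is a subspace of the space $\cP(X)$ of all Borel probability measures, with the $1$-Wasserstein metric $W$.
\item $\cP^\fin_s(X)\subseteq\cP_s(X)$ consists of the finitely supported measures. This is the closed metric thickening of Adamaszek, Adams and Frick \cite{AAF}.
\end{itemize}
A \emph{center map} is a continuous map $\Phi:\cP(X)\to E$ such that
$$d(\Phi(\mu),\supp\mu)\le\tfrac12\diam(\supp\mu)\qquad\text{for all }\mu.$$
It restricts to maps $\Phi_r:\cP_{2r}(X)\to\cB_r(X,E)$. We say that $X$ is \emph{tame at scale $s$} if
$$\Conf_n(X,s):=\{\bx\in X^n:\diam\bx\le s\}$$
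is locally contractible for every $n$. Closed real-analytic Riemannian manifolds are tame at every scale, as are compact semialgebraic sets with a continuous semialgebraic metric (see Section \ref{sec:back}).

\begin{theorem}[Closed Isomorphism Theorem]\label{thm:closed}
Let $X$ be a compact subspace of a complete $4$-centered space $E$, for example an injective one, and let $r>0$.
\begin{enumerate}
\item[(1)] The map $\varsigma_r:\cB_r(X,E)\to\cK_{2r}(X)$, $e\mapsto\{x\in X:d(e,x)\le r\}$, is a weak homotopy equivalence.
\item[(2)] Center maps exist, and $\Phi_r:\cP_{2r}(X)\to\cB_r(X,E)$ is a shape equivalence. In particular it induces isomorphisms on \v{C}ech cohomology, and it is a homotopy equivalence if both spaces have CW homotopy type.
\item[(3)] If $X$ is tame at scale $2r$, then $\Phi_r$ and its restriction to $\cP^\fin_{2r}(X)$ are weak homotopy equivalences.
\end{enumerate}
Up to homotopy, $\Phi_r$ is independent of $\Phi$, and $\varsigma_r$ and $\Phi_r$ are natural in $r$ and for $1$-Lipschitz maps of pairs.
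\end{theorem}

One would like $\cB_r(X,E)\simeq\cP_{2r}(X)$ for every compact $X$. This is false. In part (3), tameness cannot be dropped, and neither can the word ``weak''.

\begin{theorem}[Sharpness]\label{thm:sharp}
The following hold for $E$ injective, both for $\cP_{2r}$ and for $\cP^\fin_{2r}$.
\begin{enumerate}
\item[(1)] For some countable compact $X$ and some $r$, the group $\mathrm H_1(\cP_{2r}(X);\Z)$ is countable and $\mathrm H_1(\cB_r(X,E);\Z)$ is uncountable.
\item[(2)] For some $C^\infty$ Riemannian $2$-torus $X$ and some $r$, the map $\Phi_r$ is not surjective on $\mathrm H_2(\,\cdot\,;\Z)$, and $\cP_{2r}(X)\not\simeq\cB_r(X,E)$.
\item[(3)] For some compact semialgebraic set $X$ with a continuous semialgebraic metric and some $r$, we have $\cP_{2r}(X)\not\simeq\cB_r(X,E)$.
\end{enumerate}
\end{theorem}

The space in (3) is not a manifold. We do not know whether $\Phi_r$ is always a homotopy equivalence for real-analytic Riemannian manifolds. For these manifolds we do prove that the filling radius is attained (Corollary \ref{cor:fill}).

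The closest precedents for the metric part of Theorem \ref{thm:four} are the theorems of Lindenstrauss \cite{Li} on intersections of four balls in Banach spaces, and the theorem of Miesch and Pav\'on \cite{MP} that complete $4$-hyperconvex metric spaces are $n$-hyperconvex for all $n$. The hypothesis in \cite{MP} involves arbitrary radii, whereas (b) only gives information about equal radii. We bridge this gap with arguments modeled on the theory of pseudo-modular and Helly graphs \cite{BM,BP}; see \cite{CCHO} for related local-to-global theorems. On the topological side, Komendarczyk \cite{Ko} shows that complete spaces with compatible centers for all small finite sets are absolute neighborhood retracts.

Thickenings and complexes have the same persistence diagrams \cite{AMMW}, which does not determine what happens at a critical scale. The comparisons at a fixed scale in \cite{AFV,Gi,AKV} concern open thickenings. We borrow from \cite{AFV} the device of reweighting a measure by a bump function. M\'emoli and Wang \cite{MW} control open Vietoris-Rips complexes through the open analogues of $\Conf_n(X,s)$. The open analogue of $\cK_s(X)$ has been used in shape theory \cite{ACL}.

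\paragraph{Organization.}
Section \ref{sec:back} lists the results we quote. In Section \ref{sec:four} we prove Theorem \ref{thm:four}, and in Section \ref{sec:closed} we prove Theorem \ref{thm:closed}. Section \ref{sec:fill} treats the filling radius, and Section \ref{sec:sharp} contains the examples for Theorem \ref{thm:sharp}. Three technical proofs are deferred to the appendix.

\section{Background}\label{sec:back}

Metric spaces are nonempty, maps are continuous, and homology is singular. A space is \emph{weakly contractible} if it is nonempty and every map from a sphere into it extends over the disk. We write $[Z,Y]$ for the set of free homotopy classes of maps $Z\to Y$.

\subsection{Injective spaces}
A metric space is \emph{injective} if $1$-Lipschitz maps into it extend, as $1$-Lipschitz maps, to any larger metric space. Equivalently \cite{AP}, it is \emph{hyperconvex}: closed balls with centers $x_i$ and radii $r_i$ have a common point whenever $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. Injective spaces are complete and $4$-centered. The Banach space $L^\infty(S)$ of bounded functions on a set $S$ is injective, and every metric space $E$ embeds isometrically in $L^\infty(E)$. Every compact metric space embeds isometrically in a compact injective space, its tight span \cite{I}.

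\subsection{Covers and selections}
An open cover is \emph{good} if its nonempty finite intersections are contractible. For a good cover of a paracompact space, any subordinate partition of unity defines a homotopy equivalence to the nerve. If a map sends each member of one such cover into a specified member of another, then these equivalences intertwine it, up to homotopy, with the induced map of nerves. This is the functorial nerve lemma of \cite{LMO}.

Michael's theorem \cite{Mi} says that a lower semicontinuous set-valued map from a paracompact space to a Banach space, with nonempty closed convex values, has a continuous selection. In the absence of convexity we use the following standard lemma (cf.\ \cite{Ho}), proved in Appendix \ref{app:glue}.

\begin{lemma}\label{lem:glue}
Let $(U_i)$ be an open cover of a metric space $Z$, and let $(C_i)$ be subsets of a space $Y$. Suppose that $\bigcap_{i\in\sigma}C_i$ is weakly contractible for each nonempty finite $\sigma$ with $\bigcap_{i\in\sigma}U_i\ne\emptyset$. Then there is a map $g:Z\to Y$ such that each $z$ admits an index $i$ with $z\in U_i$ and $g(z)\in C_i$.
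\end{lemma}

\subsection{Shape, weak equivalences and tameness}
A map $A\to B$ is a \emph{shape equivalence} if $[B,Y]\to[A,Y]$ is bijective for every CW complex $Y$. If compact metric spaces $A_t$ decrease to $A_0$ as $t\downarrow0$, then for such $Y$ we have \cite[Chapter I]{MS}
\begin{equation}\label{eq:cont}
[A_0,Y]=\operatorname*{colim}_{t\downarrow0}\,[A_t,Y].
\end{equation}

Each of the following implies that $q:A\to B$ is a weak homotopy equivalence \cite[Chapters 9 and 10]{May}.
\begin{enumerate}
\item[(W1)] $[Z,A]\to[Z,B]$ is bijective for every CW complex $Z$.
\item[(W2)] For all $k\ge0$, $f:\partial\D^k\to A$ and $g:\D^k\to B$ extending $qf$, the map $f$ has an extension $\bar f:\D^k\to A$ with $q\bar f\simeq g$ relative to $\partial\D^k$.
\end{enumerate}

The distance function of a closed connected real-analytic Riemannian manifold is subanalytic \cite{T}, and compact subanalytic sets can be triangulated \cite{Ha}. Thus $\Conf_n(X,s)$ is a polyhedron for such a manifold $X$, and likewise for a compact semialgebraic set with a continuous semialgebraic metric. These spaces are therefore tame at every scale.

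\section{Isomorphism in $4$-centered spaces}\label{sec:four}

\subsection{Intersections of balls}

\begin{proposition}\label{prop:helly}
Let $E$ be $4$-centered. Finitely many open balls $B_{r_i}(x_i,E)$ with $d(x_i,x_j)<r_i+r_j$ for all $i,j$ have a common point.
\end{proposition}

\begin{proof}
If $d(x,y)<\ell$, repeated use of approximate midpoints joins $x$ to $y$ by $2^k$ steps shorter than $2^{-k}\ell$. This proves the proposition for two balls. Fix $\eps>0$, and let $d_G$ be the distance in the graph on $E$ whose edges join points at distance less than $\eps$. By the case of two balls, for integers $k\ge1$,
$$d_G(x,y)\le k\iff d(x,y)<k\eps.$$

\emph{Step 1. Let $T$ be a nonempty set of at most three points, pairwise at $d_G$-distance at most $2$. If $k\ge0$ and $d_G(x,a)\le k+1$ for all $a\in T$, then some $z$ satisfies $d_G(z,x)\le k$ and $d_G(z,a)\le1$ for all $a\in T$.}

For $k=0$ take $z=x$. For $k\ge1$ the set $T\cup\{x\}$ has diameter less than $(k+1)\eps$, so it lies in an open ball of radius $(k+1)\eps/2$ about some point $m$. If $k=1$, put $x':=m$. Otherwise choose $x'$ with $d(x,x')<\eps$ and $d(x',m)<(k-1)\eps/2$. In both cases $d_G(x,x')\le1$ and $d_G(x',a)\le k$ for $a\in T$. Now apply induction to $x'$.

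\emph{Step 2. Let $k_1,k_2\ge1$. If $d_G(x_1,x_2)\le k_1+k_2$ and $d_G(y,x_i)\le k_i+1$, then some $z$ satisfies $d_G(z,y)\le1$ and $d_G(z,x_i)\le k_i$ for $i=1,2$.}

Put $N:=k_1+k_2$. Among sequences $x_1=z_0,\dots,z_N=x_2$ with $d_G(z_j,z_{j+1})\le1$, choose one minimizing the sum of the integers $h_j:=d_G(y,z_j)$. Step 1 with $T=\{z_{j-1},z_{j+1}\}$ and minimality give
$$h_j\le\max\{h_{j-1}-1,\,h_{j+1}-1,\,0\}\qquad(0<j<N).$$
Suppose $h_{k_1}\ge2$. Then one of its neighbors is larger, say $h_{k_1+1}$. The inequality forces the sequence to keep increasing from there on, so $h_N\ge k_2+2$, a contradiction. Hence $z=z_{k_1}$ works.

\emph{Step 3. The proposition holds for four balls.}

Let $k_1,\dots,k_4\ge1$ be integers with $d_G(x_i,x_j)\le k_i+k_j$, and suppose some $y$ has $d_G(y,x_i)\le k_i+1$ for all $i$. For $i\ne j$, Step 2 gives $y_{ij}=y_{ji}$ at $d_G$-distance at most $1$, $k_i$, $k_j$ from $y$, $x_i$, $x_j$ respectively. Step 1 with $T=\{y_{ij}:j\ne i\}$ gives $x_i'$ with $d_G(x_i',x_i)\le k_i-1$ and $d_G(x_i',y_{ij})\le1$. Then $d_G(x_i',x_j')\le2$. As $E$ is $4$-centered, some $z$ has $d_G(z,x_i')\le1$, and hence $d_G(z,x_i)\le k_i$, for all $i$.

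The closed $d_G$-balls of radii $k_i+l$ have a common point for large $l$. By descending induction they have one for $l=0$. For small $\eps$ this applies to $k_i:=\lfloor r_i/\eps\rfloor$, and proves the claim.

\emph{Step 4. If the proposition holds for $n\ge4$ balls, it holds for $n+1$.}

This is a version of the argument of \cite{MP}. Index the balls by $0,\dots,n$, and choose a new $\eps>0$ so that the numbers $s_i:=r_i-\eps$ satisfy $d(x_i,x_j)<s_i+s_j$ for all $i,j$. Put
$$A:=\bigcap_{i=1}^2B_{s_i}(x_i,E),\qquad A':=\bigcap_{i=3}^nB_{s_i}(x_i,E),\qquad Y:=B_\eps(A,E)\cap B_\eps(A',E).$$
Then $Y$ is nonempty and lies in $B_{r_i}(x_i,E)$ for all $i\ge1$. Suppose $y\in Y$ and $\ell:=d(y,x_0)\ge r_0$. By the case of $n$ balls, $B_\eps(y,E)\cap B_\ell(x_0,E)$ contains points $a\in A$ and $a'\in A'$. A common point of $B_\eps(a,E)$, $B_\eps(a',E)$ and $B_{\ell-\eps}(x_0,E)$ lies in $Y$ again. After finitely many repetitions we reach $B_{r_0}(x_0,E)$.
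\end{proof}

\begin{lemma}\label{lem:compact}
Let $E$ be complete and $4$-centered. Let $\cB_{r_i}(x_i,E)$, $i\in I$, be a nonempty family of closed balls with centers in a compact set and $d(x_i,x_j)\le r_i+r_j$. Then their intersection $C$ is weakly contractible.
\end{lemma}

\begin{proof}
Given $\eps>0$, split $I$ into finitely many classes whose centers have diameter less than $\eps/3$. In each class choose a ball whose radius is within $\eps/3$ of the infimum. Enlarge the chosen radii by $\eps/3$ and apply Proposition \ref{prop:helly}. This gives $y$ with $d(y,x_i)\le r_i+\eps$ for all $i$. Add $\cB_\eps(y,E)$ to the family and repeat with $\eps/2$, and so on. The resulting Cauchy sequence converges to a point of $C$. So $C\ne\emptyset$.

Now let $K\subseteq C$ be compact, and let $K'\subseteq E$ be a compact set containing $K$ and the centers. Regard $E$ as a subset of $L^\infty(E)$. By the first paragraph, a $1$-Lipschitz map from a compact space to $E$ extends to any one additional point. So we can extend the inclusion of $K'$, point by point, over a countable dense subset of the convex hull of $K$, and then over the whole hull by completeness. The hull lies within $r_i$ of each $x_i$, so it is mapped into $C$. Hence $K$ is contractible in $C$.
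\end{proof}

\subsection{A retraction}

\begin{proposition}\label{prop:retract}
Let $X\subseteq E\subseteq F$ be metric spaces, with $X$ compact and $E$ complete and $4$-centered. There is a retraction $R:F\to E$ with $d(R(z),x)\le d(z,x)$ for all $z\in F$ and $x\in X$.
\end{proposition}

\begin{proof}
Put $Z:=F\setminus E$, $h(z):=d(z,E)$ and $\eps_n:=11\cdot2^{-n}$. We construct maps $g_n:Z\to E$ with
\begin{equation}\label{eq:gn}
d(g_n(z),x)\le d(z,x)+\eps_nh(z)\qquad(x\in X).
\end{equation}
For $c\in Z$ choose $e_c\in E$ with $d(c,e_c)<2h(c)$. By Lemma \ref{lem:compact}, we may apply Lemma \ref{lem:glue} to the sets $U_c=B_{h(c)/2}(c,F)$ and $C_c=\cB_{3h(c)}(e_c,E)$. Since $h(c)\le 2h(z)$ on $U_c$, the resulting map $g_0$ has $d(g_0(z),z)\le11h(z)$, and so satisfies \eqref{eq:gn}.

Given $g_n$, define
$$A(z,\eta):=\cB_{\eps_nh(z)+\eta}(g_n(z),E)\cap\bigcap_{x\in X}\cB_{d(z,x)+\eta}(x,E).$$
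By \eqref{eq:gn} and Lemma \ref{lem:compact}, $A(z,0)\ne\emptyset$. Put $\eta_c:=\eps_nh(c)/8$ and $C_c:=A(c,\eta_c)$. Let $U_c$ consist of those $z\in B_{h(c)/2}(c,F)$ with
$$d(z,c)+d(g_n(z),g_n(c))+\eps_n|h(z)-h(c)|<\eta_c.$$
For $z\in U_c$ we have
$$A(z,0)\subseteq C_c\subseteq A(z,2\eta_c)\subseteq A(z,\eps_{n+1}h(z)).$$
By the first inclusion and Lemma \ref{lem:compact}, Lemma \ref{lem:glue} applies again. It gives $g_{n+1}$ satisfying \eqref{eq:gn} and $d(g_{n+1},g_n)\le\frac32\eps_nh$.

The maps $g_n$ converge locally uniformly to a map $R$ with $d(R(z),z)\le44h(z)$. It extends continuously by the identity on $E$.
\end{proof}

For compact $X$ we identify $x\in X$ with $d(x,\cdot)\in L^\infty(X)$. If $X\subseteq E$, the map
$$\alpha:E\to L^\infty(X),\qquad\alpha(e):=d(e,\cdot)|_X,$$
satisfies $d(\alpha(e),x)=d(e,x)$ for all $x\in X$.

\begin{corollary}\label{cor:transfer}
Let $X\subseteq E$ be as in Proposition \ref{prop:retract}. Then $\alpha$ restricts to a homotopy equivalence $\cB_r(X,E)\to\cB_r(X,L^\infty(X))$ for every $r$. Homotopy inverses are given by a single map $\beta:L^\infty(X)\to E$ which does not increase the distance to any point of $X$.
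\end{corollary}

\begin{proof}
Take $F=L^\infty(E)$. Extend the inclusion $X\to F$ to a $1$-Lipschitz map $L^\infty(X)\to F$, and let $\beta$ be its composite with $R$. Join $\alpha\beta$ to the identity by straight segments. Join $\beta\alpha$ to the identity by the images under $R$ of straight segments in $F$. Balls in Banach spaces are convex, so neither homotopy increases the distance to any point of $X$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:four}}

Clearly (a) implies (b).

\emph{(b) implies (c).} One-point sets $X$ show that open balls are contractible. Let $X=\{x_1,\dots,x_n\}$ with $n\le4$ and $\diam X<2r$, and put $U_i:=B_r(x_i,E)$. By (b), every nonempty union of the $U_i$ is acyclic, that is, has the homology of a point. We claim that $U_I\cup V$ is acyclic whenever $U_I=\bigcap_{i\in I}U_i$ with $I\ne\emptyset$, and $V$ is a possibly empty union of some of the $U_j$. Indeed, for $I=I'\sqcup\{i\}$ with $I'\neq\emptyset$, this set is the intersection of $U_{I'}\cup V$ and $U_i\cup V$. These two sets and their union are acyclic by induction on $|I|$, so the Mayer-Vietoris sequence proves the claim. In particular $\bigcap_iU_i\ne\emptyset$, and $E$ is $4$-centered.

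\emph{The complete case.} Let $E$ be complete and $4$-centered, and consider a nonempty finite intersection of open balls. Apply Proposition \ref{prop:retract} to the set of centers and to $F=L^\infty(E)$. Our intersection is a retract of the corresponding convex intersection in $F$, so it is contractible. In particular the condition on balls in (c) is automatic.

\emph{(c) implies (a).} The completion $\hat E$ is $4$-centered. Let $U$ be a nonempty finite intersection of open balls of $\hat E$. It is contractible by the complete case. We show that $U\cap E$ is contractible too.

First, $U\cap E$ is weakly contractible. Extend a given $f:\partial\D^k\to U\cap E$ to $\bar f:\D^k\to U$, and triangulate $\D^k$ so that the images of simplices have diameter less than $\eta$. Keep $f$ on the boundary, and send each interior vertex $v$ to a point of $E$ within $\eta$ of $\bar f(v)$. Fill in the remaining simplices by increasing dimension, each in an open ball of $E$ whose radius exceeds the diameter of the image of its boundary by $\eta$. The result is within $c_k\eta$ of $\bar f$, where $c_k$ depends only on $k$. For small $\eta$ it therefore lies in $U\cap E$.

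Next, cover $U\times(0,1]$ by the sets $B_\eps(e,\hat E)\times(2\eps,1]$ with $e\in E$, $\eps<\frac12$ and $B_\eps(e,\hat E)\subseteq U$. Assign to such a set the ball $B_\eps(e,E)$. The preceding paragraph, applied to intersections of these balls, verifies the hypothesis of Lemma \ref{lem:glue}. We get $g:U\times(0,1]\to U\cap E$ with $d(g(u,t),u)<t$. Setting $g(u,0):=u$, we see that $g(\cdot,1)$ is a homotopy inverse of $U\cap E\hookrightarrow U$.

Thus, for any $X\subseteq E$, the balls $B_r(x,E)$ with $x\in X$ form a good cover of $B_r(X,E)$. Its nerve is $\vr_{2r}(X)$ by Proposition \ref{prop:helly}. As in \cite{LMO}, the functorial nerve lemma gives (a) and naturality.\qed

\begin{example}\label{ex:spaces}
In $c_0$ or $C(K)$, a finite set $S$ lies within $\frac12\diam S$ of the pointwise average $\frac12(\max S+\min S)$. The Urysohn space is $4$-centered by its one-point extension property. So the isomorphism theorem holds in all these spaces, although $c_0$ and $C[0,1]$, for instance, are not injective.

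In $(\R^3,\ell^1)$ any three points lie on an isometrically embedded tripod, so they have circumradius equal to half their diameter. As balls are convex, \eqref{eq:lmo} holds when $|X|\le3$. However, the four vertices of $\{0,1\}^3$ with even coordinate sum have diameter $2$, and their distances to any point add up to at least $6$. So this space is not $4$-centered.
\end{example}

\section{Isomorphism at closed scales}\label{sec:closed}

From now on $X$ is compact, $L:=L^\infty(X)$, $\cB_r:=\cB_r(X,L)$ and $\cP_s:=\cP_s(X)$. The map $\alpha$ is compatible with $\varsigma_r$, and composing with $\alpha$ or $\beta$ turns center maps into center maps. By Corollary \ref{cor:transfer}, it suffices to prove parts (1)--(3) of Theorem \ref{thm:closed} for $E=L$.

\subsection{The hyperspace}

\begin{proof}[Proof of Theorem \ref{thm:closed}(1)]
The map $\varsigma_r$ is continuous, since $\varsigma_r(e)\subseteq U$ means $d(e,X\setminus U)>r$. Maps $S,S':Z\to\cK_{2r}(X)$ with $S(z)\subseteq S'(z)$ for all $z$ are homotopic: use $S$ for $t<1$ and $S'$ for $t=1$. This already gives the naturality of $\varsigma_r$.

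Let $Z$ be a CW complex and $S:Z\to\cK_{2r}(X)$ a map. The sets $F(z):=\bigcap_{x\in S(z)}\cB_r(x,L)$ are nonempty, closed and convex. If $e\in F(z)$ and $\eps>0$, then $S(z')\subseteq B_{r+\eps}(e,L)$ for $z'$ near $z$, and so $F(z')$ meets $\cB_\eps(e,L)$ by hyperconvexity. Thus $F$ is lower semicontinuous. Michael's theorem gives $g:Z\to\cB_r$ with $S\subseteq\varsigma_rg$. So $[Z,\cB_r]\to[Z,\cK_{2r}(X)]$ is surjective.

Apply the same construction to a homotopy from $\varsigma_rg_0$ to $\varsigma_rg_1$, obtaining $G:Z\times[0,1]\to\cB_r$. For $i=0,1$, both $G(z,i)$ and $g_i(z)$ are within $r$ of every point of $\varsigma_rg_i(z)$, so the segment between them lies in $\cB_r$. Hence $g_0\simeq g_1$, and (W1) holds.
\end{proof}

\subsection{Center maps}

The support of a measure does not vary continuously. All we know is that $\{\mu:\supp\mu\cap U\ne\emptyset\}$ is open when $U$ is open. In particular $\cP_s$ is closed in $\cP(X)$, hence compact. The next lemma, proved in Appendix \ref{app:gauge}, supplies a continuous substitute for the distance to the support.

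\begin{lemma}\label{lem:gauge}
There is a map $\cP(X)\to C(X)$, $\mu\mapsto w_\mu$, with $w_\mu\ge d(\cdot,\supp\mu)$ and $\min w_\mu=0$.
\end{lemma}

Define $a_\mu,b_\mu\in L$, depending continuously on $\mu$, by
$$a_\mu(y):=\min_{x\in X}\big(d(x,y)+w_\mu(x)\big),\qquad b_\mu(y):=\max_{x\in X}\big(d(x,y)-w_\mu(x)\big).$$
A zero $x_\mu$ of $w_\mu$ lies in $\supp\mu$, and the triangle inequality gives
\begin{equation}\label{eq:ab}
\min_{x\in\supp\mu}d(x,\cdot)\le a_\mu\le d(x_\mu,\cdot)\le b_\mu\le\max_{x\in\supp\mu}d(x,\cdot).
\end{equation}
So $b_\mu-a_\mu\le\diam(\supp\mu)$, and
$$\Phi^0(\mu):=\tfrac12(a_\mu+b_\mu)$$
is a center map.

Fix $r$. For $\mu\in\cP_{2r}$ and $e\in L$, put
$$I_\mu:=\{f\in L:b_\mu-r\le f\le a_\mu+r\},\qquad\pi_\mu(e):=\min\{\max\{e,b_\mu-r\},a_\mu+r\}.$$
By \eqref{eq:ab}, the convex set $I_\mu$ contains $\Phi^0(\mu)$ and $\pi_\mu(e)$, and lies in $\cB_r(x_\mu,L)$. Also by \eqref{eq:ab}, for $t\ge0$,
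\begin{equation}\label{eq:clip}
\supp\mu\subseteq\cB_{r+t}(e,L)\quad\Longrightarrow\quad\|\pi_\mu(e)-e\|_\infty\le t.
\end{equation}

When $d(e,\supp\mu)<\rho$, let $\mu[e,\rho]$ be the probability measure proportional to $\max\{0,\rho-d(e,\cdot)\}\,\mu$. It is continuous in $(\mu,e,\rho)$, and its support lies in $\supp\mu\cap\cB_\rho(e,L)$. We fix a measure $\fm\in\cP(X)$ of full support, and define
$$T_r:=\{(\mu,e)\in\cP_{2r}\times L:d(e,\supp\mu)\le r\}.$$

\begin{lemma}\label{lem:shrink}
The identity of $T_r$ is homotopic to $(\mu,e)\mapsto(\mu,\Phi^0(\mu))$ by a homotopy which fixes $\mu$. Hence, for any map $(\mu,g):Z\to T_r$, the maps $g$ and $\Phi^0\circ\mu$ are homotopic in $\cB_r$.
\end{lemma}

\begin{proof}
First move $e$ along $\pi_{\mu[e,r+t]}(e)$ for $0<t\le1$. By \eqref{eq:clip} this extends continuously to $t=0$, with value $e$. Next follow $\pi_\nu(e)$ as $\nu$ moves linearly from $\mu[e,r+1]$ to $\mu$. Finally follow the segment in $I_\mu$ from $\pi_\mu(e)$ to $\Phi^0(\mu)$. After time $0$ the point always lies in some $I_\nu$ with $\supp\nu\subseteq\supp\mu$, hence within $r$ of $\supp\mu$.
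\end{proof}

The lemma shows that the homotopy class of $\Phi_r$ does not depend on $\Phi$. Compatibility with the inclusions between scales is immediate. If $f:(X,E)\to(X',E')$ is $1$-Lipschitz and $\Phi,\Phi'$ are center maps, then $f\Phi(\mu)$ and $\Phi'(f_*\mu)$ are both within $r$ of $\supp f_*\mu=f(\supp\mu)$ for $\mu\in\cP_{2r}$. So Lemma \ref{lem:shrink} and Corollary \ref{cor:transfer}, applied to $X'$, give $f\Phi_r\simeq\Phi'_rf_*$. This proves the last assertion of Theorem \ref{thm:closed}. From now on we take $\Phi=\Phi^0$.

\begin{proof}[Proof of Theorem \ref{thm:closed}(2)]
For $\rho<\rho'$ define $\Psi:\cB_\rho\to\cP_{2\rho'}$ by $\Psi(e):=\fm[e,\rho']$. Since $(\Psi(e),e)\in T_{\rho'}$, the composite $\Phi_{\rho'}\Psi$ is homotopic to the inclusion $\cB_\rho\to\cB_{\rho'}$. The composite $\Psi\Phi_\rho$ is homotopic to the inclusion $\cP_{2\rho}\to\cP_{2\rho'}$ along the two segments
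$$\mu\ \rightsquigarrow\ \mu[\Phi(\mu),\rho']\ \rightsquigarrow\ \fm[\Phi(\mu),\rho'].$$
Indeed, supports stay in $\supp\mu$ along the first, and in $\cB_{\rho'}(\Phi(\mu),L)$ along the second. So for every CW complex $Y$, the map $\Phi$ induces a bijection
$$\operatorname*{colim}_{\rho\downarrow r}\,[\cB_\rho,Y]\longrightarrow\operatorname*{colim}_{\rho\downarrow r}\,[\cP_{2\rho},Y].$$
By \eqref{eq:cont} the right side is $[\cP_{2r},Y]$. The left side is $[\cB_r,Y]$ for the same reason, because Corollary \ref{cor:transfer} lets us replace $L$ by the compact tight span of $X$, compatibly with the inclusions.
\end{proof}

\subsection{Tame spaces}

The map $\Psi$ overshoots the scale slightly. Tameness allows us to correct this on polyhedra of bounded dimension. The following statement is proved in Appendix \ref{app:approx}.

\begin{lemma}\label{lem:approx}
Let $X$ be tame at scale $2r$. For each $k\ge0$ and $\eps>0$ there is a map $\theta:[0,\infty)\to(0,\infty)$ with the following property. Let $Z$ be an open subset of a finite simplicial complex of dimension at most $k$. Let $\phi:Z\to[0,\infty)$ and $(\mu,g):Z\to\cP(X)\times L$ be maps with
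$$(\mu(z),g(z))\in T_{r+\theta(\phi(z))}\qquad\text{for all }z.$$
Then there is a map $(\nu,h):Z\to T_r$ such that every $\nu(z)$ is finitely supported and
$$W(\mu(z),\nu(z))\le\eps2^{-\phi(z)},\qquad\|g(z)-h(z)\|_\infty\le\eps2^{-\phi(z)}.$$
\end{lemma}

\begin{proposition}\label{prop:compress}
Let $X$ be tame at scale $2r$. For each $k$ there is $\gamma_k>0$ with the following property. If $(K,K')$ is a finite simplicial pair with $\dim K\le k$, then any map $K'\to\cB_r$ which extends to a map $K\to\cB_{r+\gamma_k}$ also extends to a map $K\to\cB_r$.
\end{proposition}

\begin{proof}
Take $\theta$ for $k$ and $\eps=1$, and put $\gamma_k:=\theta(0)/2$. Let $g:K\to\cB_{r+\gamma_k}$ be an extension. There is a map $K\to K$ which fixes $K'$ and sends an open neighborhood $O$ of $K'$ into $K'$. Precomposing with it, we may assume $g(O)\subseteq\cB_r$. We may also assume $K'\ne\emptyset$ and $O\ne K$. On $Z:=K\setminus K'$ put
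$$\phi(z):=\frac{d(z,K\setminus O)}{d(z,K')},\qquad\mu(z):=\fm\big[g(z),r+\theta(\phi(z))\big].$$
This is well defined, because $d(g(z),X)<r+\theta(\phi(z))$ both on $O$ and off $O$. Lemma \ref{lem:approx} gives $h:Z\to\cB_r$. Since $\phi\to\infty$ near $K'$, the map $h$ extends continuously by $g|_{K'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(3)]
By Lemma \ref{lem:shrink}, $\mu\mapsto(\mu,\Phi(\mu))$ is a homotopy equivalence $\cP_{2r}\to T_r$. So it suffices to verify (W2) for the projection $T_r\to\cB_r$. It is surjective, which settles $k=0$. Let $k\ge1$, let $g:\D^k\to\cB_r$, and let $(\mu,g|_{\partial\D^k})$ be a map into $T_r$. Write $\hat z:=z/|z|$. After a homotopy relative to the boundary, we may assume $g(z)=g(\hat z)$ for $|z|\ge\frac14$.

Take $\theta$ for $k$ and $\eps=\gamma_{k+1}$. On the open disk put $\phi(z):=|z|/(1-|z|)$ and $\rho(z):=r+\theta(\phi(z))$. Consider the three measures
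$$\fm[g(z),\rho(z)],\qquad\mu(\hat z)[g(z),\rho(z)],\qquad\mu(\hat z).$$
Let $\tilde\mu(z)$ be the first for $|z|\le\frac14$, the second for $|z|=\frac12$, and the third for $|z|\ge\frac34$, with linear interpolation in between. For $|z|\le\frac12$ its support lies in $\cB_{\rho(z)}(g(z),L)$. For $|z|\ge\frac12$ its support lies in $\supp\mu(\hat z)$ and contains a point within $r$ of $g(z)$. So $(\tilde\mu(z),g(z))\in T_{\rho(z)}$ for all $z$.

Lemma \ref{lem:approx} gives a map $(\nu,h)$ into $T_r$, which extends continuously by $(\mu,g)$ on $\partial\D^k$. The linear homotopy from $g$ to $h$ sends $\D^k\times[0,1]$ into $\cB_{r+\gamma_{k+1}}$, and sends its boundary into $\cB_r$. By Proposition \ref{prop:compress}, $g\simeq h$ in $\cB_r$ relative to $\partial\D^k$.

The measures $\nu(z)$ are finitely supported in the open disk, and the homotopy of Lemma \ref{lem:shrink} fixes $\mu$. So the same proof applies to $\cP^\fin_{2r}(X)$.
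\end{proof}

\section{Application: the filling radius}\label{sec:fill}

Let $M$ be a closed connected Riemannian $n$-manifold, $n\ge1$, with a fundamental class $[M]$ over a coefficient ring $G$. Its filling radius \cite{Gr} is the infimum of those $r$ for which $[M]$ vanishes in $\mathrm H_n(B_r(M,L^\infty(M));G)$. It is positive and finite. Since singular chains have compact image, $[M]$ does not vanish in the open neighborhood of that radius.

\begin{corollary}\label{cor:fill}
If $M$ and its metric are real-analytic, and $r$ is the filling radius, then $[M]$ vanishes in $\mathrm H_n(\cB_r(M,L^\infty(M));G)$.
\end{corollary}

\begin{proof}
A fundamental cycle $z$ bounds a singular chain $c$ in $\cB_{r+\gamma_{n+1}}$. The simplices of $c$ and their faces form a finite $\Delta$-complex $K$ of dimension $n+1$, and those of $z$ form a subcomplex $K'$. After subdividing, apply Proposition \ref{prop:compress} to extend the tautological map $K'\to M$ to a map $K\to\cB_r$. As $z$ bounds in $K$, it bounds in $\cB_r$.
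\end{proof}

\section{Counterexamples and the proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

By Corollary \ref{cor:transfer}, the choice of injective space is immaterial. All arguments in this section apply verbatim to $\cP^\fin_{2r}$. Put $K:=\{0\}\cup\{2^{-n}:n\ge1\}$.

\subsection{A countable space}

Let $X:=K\times\{\pm1\}\subset E:=(\R^2,\ell^1)$ and $r=1$. The open sets $\{\mu\in\cP_2:\mu(K\times\{\pm1\})>0\}$ cover $\cP_2$, and they deform linearly onto the convex sets $\cP(K\times\{\pm1\})$. Their intersection is homeomorphic to $K\times(0,1)$. So $\mathrm H_1(\cP_2)\cong\tilde{\mathrm H}_0(K)$, which is countable.

For consecutive $k<k'$ in $K$, the boundary of the square with diagonal $[k,k']\times\{0\}$ lies in $\cB_1(X,E)$, and its center does not. These squares form a chain shrinking to the origin. A loop can run to the origin along their upper halves, and return along either half of each square. Its winding numbers about the centers form an arbitrary sequence of zeros and ones. So $\mathrm H_1(\cB_1(X,E))$ is uncountable, which proves Theorem \ref{thm:sharp}(1).

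The other two examples use the same phenomenon: a sphere which is large in the thickening can be small in the neighborhood.

\begin{lemma}\label{lem:small}
Let $C\subseteq X$ have diameter at most $2r$, and choose $c\in L$ within $r$ of every point of $C$. Suppose we are given numbers $\eta_n\to0$, integers $k_n\ge1$, and maps
$$\Sp^{k_n}\xrightarrow{\ \sigma_n\ }\cP^\fin_{2r}(X)\subseteq\cP_{2r}\xrightarrow{\ \xi_n\ }\Sp^{k_n}$$
whose composite has degree $\pm1$, with $\supp\sigma_n(z)\subseteq\cB_{\eta_n}(C,X)$ for all $z$. Then the map $\tau_n(z):=\pi_{\sigma_n(z)}(c)$ is homotopic to $\Phi_r\sigma_n$ in $\cB_r$, and its image lies within $\eta_n$ of $c$. Moreover, $\cP_{2r}\not\simeq\cB_r$.
\end{lemma}

\begin{proof}
The claims about $\tau_n$ follow from Lemma \ref{lem:shrink} and \eqref{eq:clip}. By Theorem \ref{thm:closed}(2), $\xi_n\simeq\xi_n'\Phi_r$ for some $\xi_n':\cB_r\to\Sp^{k_n}$. Then $\xi_n'\tau_n$ has degree $\pm1$. So no neighborhood of $c$ is contractible in $\cB_r$.

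On the other hand, the open sets $\{\mu:d(x,\supp\mu)<r\}$, $x\in X$, cover $\cP_{2r}$. Each contracts along the segments $\mu\rightsquigarrow\mu[x,r]\rightsquigarrow\delta_x$. Having an open cover by sets which are contractible in the whole space is a homotopy invariant, as one sees by pulling the cover back.
\end{proof}

\subsection{A smooth torus}

Let $X:=(\R/\Z)\times(\R/3\Z)$ with the Riemannian metric $dy^2+f(y)^2d\vartheta^2$, where $f\ge1$ is smooth and $f^{-1}(1)=K$. Let $r=\frac12$.

The projection $\vartheta:X\to\R/3\Z$ is $1$-Lipschitz. A closed subset of $\R/3\Z$ of diameter at most $1$ either lies in an arc of length $1$ or is an equally spaced triple. A path in $X$ of length at most $1$ which changes $\vartheta$ by $1$ must have constant $y\in K$. Now put
$$\zeta(\mu):=\int e^{2\pi i\vartheta/3}\,d\mu,\qquad O:=\{\mu\in\cP_1:|\zeta(\mu)|<\tfrac12\}.$$
A measure lying over an arc of length $1$ has $|\zeta|\ge\frac12$. So each $\mu\in O$ is supported on an equally spaced triple in a single circle $y=y(\mu)\in K$, and $y:O\to K$ is continuous. For $n\ge1$ the set $O_n:=y^{-1}(4^{-n})$ is open and closed in $O$. Regard $\Sp^2$ as the one-point compactification of the disk $|\zeta|<\frac12$. We get a map $\xi_n:\cP_1\to\Sp^2$ equal to $\zeta$ on $O_n$ and to $\infty$ elsewhere.

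Put $\eta_n:=4^{-n}$, and for $j\in\Z/3\Z$ let
$$p_j:=(\eta_n,j),\qquad p_j':=(\eta_n/2,j),\qquad q_j:=(0,j+\eta_n).$$
The point $q_j$ is within $1$ of $p_j,p_j',p_{j+1},p_{j+1}'$, along paths which first follow the circle $y=0$. Take the boundary of the prism with ends $p_0p_1p_2$ and $p_0'p_1'p_2'$, and cone its square faces to the points $q_j$. All triangles have diameter at most $1$, so we get $\sigma_n:\Sp^2\to\cP^\fin_1(X)$. Only the two ends meet $O$. Hence $\xi_m\sigma_n$ has degree $\pm1$ if $m=n$, and degree $0$ otherwise. Lemma \ref{lem:small} applies with $C=\{(0,j):j\in\Z/3\Z\}$, and shows that $\cP_1\not\simeq\cB_{1/2}$.

The path $\pi_{\delta_{(y,0)}}(c)$, $0\le y\le\eta_n$, joins $c$ to the image of $\tau_n$ in $\cB_{1/2}$ and stays within $\eta_n$ of $c$. So we may assume that every $\tau_n$ is based at $c$. Define $\tau:\Sp^2\to\cB_{1/2}$ to be $\tau_n$ on the $n$th of a sequence of disjoint disks, and $c$ elsewhere. This is the uniform limit of the finite sums of the $\tau_n$. So $\xi_m'\tau$ has degree $\pm1$ for every $m$, where $\xi_m'\Phi_r\simeq\xi_m$ as above.

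A singular cycle in $\cP_1$ whose class maps to $[\tau]$ would thus have nonzero image under every $\xi_m$. It would meet $\xi_m^{-1}(0)\subseteq O_m$ for every $m$. But for a singular simplex $\kappa$, the function $y\circ\kappa$ is locally constant on the locally connected set $\kappa^{-1}(O)$. So it takes finitely many values on the compact set $(\zeta\circ\kappa)^{-1}(0)$. Hence no such cycle exists, which proves Theorem \ref{thm:sharp}(2).

\subsection{A semialgebraic space}

Let
$$Y:=\big\{(t,x)\in\R^2:0\le t\le\tfrac14,\ x\in\{t^2\}\cup[2t^2,t/2]\cup\{t\}\big\}.$$
Let $Q\subset Y\times Y$ be the closed set of pairs $((t,x),(t,x'))$, with equal first coordinates, in which the larger of $x,x'$ is exactly twice, or at least four times, the smaller. Give $X:=Y\times\{0,1\}$ the Euclidean metric on each of its two sheets, and set
$$d\big((p,0),(p',1)\big):=2+\mathrm{dist}_{\R^4}\big((p,p'),Q\big).$$
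This expression is $1$-Lipschitz in $p$ and in $p'$, and $\diam Y<1$. So $d$ is a continuous semialgebraic metric. Let $r=1$.

For $n\ge2$ put $p_i:=(2^{-n},2^{-n-i})\in Y$, $0\le i\le n$. Then $d((p_i,0),(p_j,1))\le2$ exactly when $i\ne j$. So these $2n+2$ points span the boundary of a cross-polytope, $\sigma_n:\Sp^n\to\cP_2^\fin(X)$. As $n\to\infty$ its vertices approach the set $C:=\{(0,0)\}\times\{0,1\}$, which has diameter $2$. Let $F$ be the facet with vertices $v_i:=(p_i,\,i\bmod2)$.

Suppose $S\subseteq X$ has diameter at most $2$ and contains a point sufficiently close to each $v_i$. We claim that $S=\{v_0,\dots,v_n\}$. As $S$ meets both sheets, all its points have the same coordinate $t$. Let $x_i$ be the $x$-coordinate of a point of $S$ near $v_i$. The definition of $Y$ forces $x_0=t$ and $x_n=t^2$, and that of $Q$ forces $x_{i+1}=x_i/2$. So $t=2^{-n}$ and $S$ contains every $v_i$. Any point of $S$ has $x\in[x_{i+1},x_i]$ for some $i$. One of $v_i,v_{i+1}$ lies in the opposite sheet from it, and the definition of $Q$ then forces it to be the other one. This proves the claim.

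It follows that the interior of $F$ is open in $\cP_2$. Collapsing its complement gives $\xi_n:\cP_2\to\Sp^n$ with $\xi_n\sigma_n$ of degree $\pm1$. Lemma \ref{lem:small} now proves Theorem \ref{thm:sharp}(3).\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:glue}}\label{app:glue}

A locally finite partition of unity $(\lambda_i)$ subordinate to $(U_i)$ gives a map $\lambda$ from $Z$ to the nerve. Define a map $G$ from the barycentric subdivision of the nerve to $Y$, by induction on skeleta, so that the simplex $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ is sent into $\bigcap_{i\in\sigma_0}C_i$. This is possible because its proper faces are already sent into this weakly contractible set. If $\lambda(z)$ lies in the interior of that simplex and $i\in\sigma_0$, then $\lambda_i(z)>0$, so $z\in U_i$. Take $g:=G\circ\lambda$.\qed

\subsection{Proof of Lemma \ref{lem:gauge}}\label{app:gauge}

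For each $j\ge1$ choose a finite partition of unity $(\psi_{j,a})_a$ on $X$ whose supports have diameter at most $2^{-j}$. A \emph{word} of length $j$ is a sequence $\ba=(a_1,\dots,a_j)$ such that $\psi_\ba:=\prod_i\psi_{i,a_i}$ is not identically zero. Choose $x_\ba$ with $\psi_\ba(x_\ba)>0$. The words $\ba b$ of length $j+1$ are the \emph{children} of $\ba$. They satisfy $d(x_\ba,x_{\ba b})\le2^{-j}$ for $j\geq 1$.

Put $m_\mu(\ba):=\int\psi_\ba\,d\mu=\sum_bm_\mu(\ba b)$. Define $p_\mu(\emptyset):=1$ and
$$p_\mu(\ba b):=p_\mu(\ba)\,\frac{m_\mu(\ba b)}{\max_{b'}m_\mu(\ba b')},$$
with value $0$ if $m_\mu(\ba)=0$. By induction, $p_\mu(\ba)$ vanishes exactly when $m_\mu(\ba)$ does. Since the fraction is at most $1$, it follows inductively that $p_\mu(\ba)$ is continuous in $\mu$. Also $p_\mu(\ba b)\le p_\mu(\ba)$, with equality for at least one child. Now set
$$w^j_\mu:=\min_{\ba\text{ of length }j}\Big(d(x_\ba,\cdot)+(1-p_\mu(\ba))\diam X\Big).$$
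This is continuous in $\mu$. The properties of children give $\min w^j_\mu=0$ and $\|w^{j+1}_\mu-w^j_\mu\|_\infty\le2^{-j}$. If $p_\mu(\ba)>0$, then $x_\ba$ is within $2^{-j}$ of $\supp\mu$. Otherwise the term for $\ba$ is at least $\diam X$. Hence $w_\mu^j\ge d(\cdot,\supp\mu)-2^{-j}$. The uniform limit $w_\mu:=\lim_jw^j_\mu$ has the required properties.\qed

\subsection{Proof of Lemma \ref{lem:approx}}\label{app:approx}

Give $X^p$ the maximum metric and write $\Conf_p:=\Conf_p(X,2r)$. For $n\ge1$ and $t>0$, consider those $\eta\ge t$ with the following property:
\begin{quote}
for all $p\le n$ and $\bx\in X^p$ with $\diam\bx\le2r+t$, the set $\Conf_p\cap\cB_\eta(\bx,X^p)$ is nonempty, and $\Conf_p\cap\cB_t(\bx,X^p)$ is empty or contractible in it.
\end{quote}
Let $\omega_n(t)\in[t,\infty]$ be $t$ plus the infimum of these $\eta$, and put $\omega_n(\infty):=\infty$. If $\omega_n(t)$ is finite, it has the stated property. It is nondecreasing in $n$ and $t$. Moreover $\omega_n(t)\to0$ as $t\to0$. Indeed, by compactness, tuples of diameter at most $2r+t$ are uniformly close to $\Conf_p$ for small $t$, and $\Conf_p$ is uniformly locally contractible. We write $\omega_n^l$ for the $l$-fold iterate.

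\begin{lemma}\label{lem:straight}
Let $Z$ be a locally finite simplicial complex of dimension at most $k$. Suppose each vertex $v$ carries a tuple $\bx_v$ of points of $X$ and numbers $n_v,t_v$ with $\eta_v:=\omega_{n_v}^{k+1}(t_v)<\infty$. Suppose that for each simplex $\sigma\ni v$, the concatenation $\bx_\sigma:=(\bx_u)_{u\in\sigma}$ has length at most $n_v$ and diameter at most $2r+t_v$.

Then there are a partition of unity $(\lambda_v)$, with $\lambda_v$ vanishing off the star of $v$, and continuous tuples $\by_v(z)$, defined where $\lambda_v(z)>0$ and lying within $\eta_v$ of $\bx_v$, such that for each $z$ the entries of all the $\by_v(z)$ together have diameter at most $2r$.
\end{lemma}

\begin{proof}
Let $z_v$ be the barycentric coordinates of $z$, and put $M(z):=\max_vz_v$. Consider the dual cells
$$\sigma^*:=\{z:z_v=M(z)\text{ for all }v\in\sigma\}.$$
The cell $\sigma^*$ is the cone over $\partial\sigma^*:=\bigcup_{\tau\supsetneq\sigma}\tau^*$. Also $\sigma^*\cap\tau^*=(\sigma\cup\tau)^*$, which is empty unless $\sigma\cup\tau$ is a simplex. Put $n_\sigma:=\min_{v\in\sigma}n_v$ and $t_\sigma:=\min_{v\in\sigma}t_v$.

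By descending induction on $\dim\sigma$ we define maps $\by_\sigma:\sigma^*\to\Conf_p$, where $p$ is the length of $\bx_\sigma$, such that:
\begin{itemize}
\item $\by_\sigma$ stays within $\omega_{n_\sigma}^{k+1-\dim\sigma}(t_\sigma)$ of $\bx_\sigma$;
\item on $\tau^*$, for $\tau\supsetneq\sigma$, it is the corresponding subtuple of $\by_\tau$.
\end{itemize}
The second condition prescribes $\by_\sigma$ consistently on $\partial\sigma^*$. Since $n_\tau\le n_\sigma$ and $t_\tau\le t_\sigma$, the prescribed values lie within $\omega_{n_\sigma}^{k-\dim\sigma}(t_\sigma)$ of $\bx_\sigma$. This number is at least $t_\sigma$, so the definition of $\omega_{n_\sigma}$ provides the required extension over the cone.

Finally, let $c(z)\in Z$ have barycentric coordinates proportional to $\min\{z_v,M(z)/2\}$, and let $\lambda_v(z)$ be proportional to $\max\{z_v-M(z)/2,0\}$. If $\sigma=\{v:\lambda_v(z)>0\}$, then $c(z)\in\sigma^*$. So $\by_v(z):=\by_{\{v\}}(c(z))$ works.
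\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
For a tuple $\bx$, let $\langle\bx\rangle$ be the average of the Dirac measures at its entries. Put $\eps_j:=2^{-j}\eps/12$ for $j\ge0$. Choose integers $p_0\le p_1\le\cdots$ such that, for all $\mu\in\cP(X)$ and $x\in\supp\mu$, some $p_j$-tuple $\bx$ in $\supp\mu$ with first entry $x$ has $W(\langle\bx\rangle,\mu)\le\eps_j$. These exist: partition $X$ into finitely many Borel sets of diameter at most $\eps_j/2$, and round their masses. Next choose $t_0\ge t_1\ge\dots>0$ with
$$\omega^{k+1}_{(k+1)p_{j+1}}(t_j)\le\eps_j.$$
In particular $t_j\le\eps_j$. Let $\theta$ be a positive continuous function with $\theta(u)\le t_{\lceil u\rceil}/4$.

Now let $Z,\phi,\mu,g$ be given. For $c\in Z$ put $j=j(c):=\lfloor\phi(c)\rfloor$. Choose a $p_j$-tuple $\bx_c$ for $\mu(c)$ as above, whose first entry is a point of $\supp\mu(c)$ nearest to $g(c)$. Let $U_c$ be an open neighborhood of $c$ such that, for $z\in U_c$,
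$$|\phi(z)-\phi(c)|<\tfrac12,\qquad W(\mu(z),\mu(c))<\eps_j,\qquad\|g(z)-g(c)\|_\infty<\eps_j,$$
and each entry of $\bx_c$ is within $t_{j+1}/4$ of $\supp\mu(z)$. On $U_c$ we have $\theta\circ\phi\le t_j/4$ and $3\eps_j\le\eps2^{-\phi}$.

Choose a locally finite triangulation of $Z$ in which the closed star of each vertex $v$ lies in some $U_{c(v)}$. Put $\bx_v:=\bx_{c(v)}$. Fix $v$, write $j:=j(c(v))$, and let $z$ be a point of a simplex $\sigma\ni v$. Every vertex $u$ of $\sigma$ has $|j(c(u))-j|\le1$. So $\bx_\sigma$ has length at most $(k+1)p_{j+1}$, and its entries are within $t_j/4$ of $\supp\mu(z)$. This support has diameter at most $2r+t_j/2$, so $\diam\bx_\sigma\le2r+t_j$. Lemma \ref{lem:straight} thus gives $\lambda_v$ and $\by_v$, with $\by_v$ within $\eps_j$ of $\bx_v$.

Let $y_v(z)$ be the first entry of $\by_v(z)$, and define
$$\nu(z):=\sum_v\lambda_v(z)\langle\by_v(z)\rangle,\qquad\nu'(z):=\sum_v\lambda_v(z)\delta_{y_v(z)},\qquad h(z):=\pi_{\nu'(z)}(g(z)).$$
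These are continuous, $\nu(z)\in\cP^\fin_{2r}(X)$, and $h(z)$ is within $r$ of $\supp\nu'(z)\subseteq\supp\nu(z)$. So $(\nu,h)$ maps into $T_r$. Whenever $\lambda_v(z)>0$, the triangle inequality gives
$$W(\langle\by_v(z)\rangle,\mu(z))\le3\eps_j\le\eps2^{-\phi(z)},\qquad d(y_v(z),g(z))\le r+3\eps_j\le r+\eps2^{-\phi(z)}.$$
The bound for $\nu$ follows from the convexity of $W$, and the bound for $h$ from \eqref{eq:clip}.
\end{proof}

\end{document}
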